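\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}

\title{A monotone iteration for semilinear parabolic equations with
measure data and generalized BSDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract:} Klimsiak proved that a semilinear
parabolic equation in divergence form containing a term $g(u)\mu$,
with $\mu$ a measure and $g$ bounded and continuous, has a minimal
strong solution, and that this solution represents the minimal
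solution of a generalized backward stochastic differential equation.
We give a short proof under the same hypotheses. Both minimal
solutions are obtained from one increasing sequence. In each step
$g$ is replaced by its running minimum started at the preceding
iterate, which makes the step a monotone problem.}
\medskip\\
{\small{\bf Keywords:} Parabolic equation with measure data,
Generalized BSDE, Minimal solution, Monotone iteration, Additive
functional.}
\medskip\\
{\small{\bf 2020 Mathematics Subject Classification:} Primary 60H30,
Secondary 35K58, 35R06}

\section{Introduction}

Put $Q_T=[0,T]\times\R^d$ and fix a positive Radon measure $\mu$ on
$Q_T$. Our subject is the terminal value problem
\begin{equation}\label{pde}
\partial_tu+L_tu=-f_u-g(u)\mu,\qquad u(T)=\varphi,
\end{equation}
in which $L_t=\frac12\operatorname{div}(a\nabla)+b\cdot\nabla$ has
Borel coefficients depending on $(t,x)$, the matrix $a$ is symmetric,
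$\lambda I\le a\le\Lambda I$ with $\lambda>0$, and $b$ is bounded.
The nonlinear terms are $f_u=f(t,x,u,\sigma\nabla u)$ and
$g(u)=g(t,x,u)$. Here $\sigma\sigma^*=a$, and $\sigma\nabla u$ is to
be read as $\sigma^*\nabla u$ if $\sigma$ is not symmetric.

Let $(X,P_{s,x})$ be the diffusion generated by $L_t$, let $B$ be the
Wiener process driving its martingale part, and let $R$ be the
additive functional of $X$ corresponding to $\mu$. The stochastic
counterpart of \eqref{pde} is the generalized backward stochastic
differential equation (GBSDE)
\begin{align}\label{gbsde}
Y_t&=\varphi(X_T)+\int_t^Tf(\theta,X_\theta,Y_\theta,Z_\theta)\,d\theta
+\int_t^Tg(\theta,X_\theta,Y_\theta)\,dR_{s,\theta}\nonumber\\
&\quad-\int_t^TZ_\theta\,dB_{s,\theta},\qquad t\in[s,T],\quad
P_{s,x}\text{-a.s.}
\end{align}
Suppose that $\mu\in\mathbb{L}_2(0,T;H^{-1}_\varrho)$, that $f$ is
continuous and of linear growth in $(y,z)$, and that $g$ is bounded
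and continuous in $y$. The main theorem of Klimsiak \cite{K}
(Theorem 4.7 in the arXiv version) states that \eqref{pde} then has a
minimal strong solution $u$ and that
$(u(t,X_t),\sigma\nabla u(t,X_t))$ is the minimal solution of
\eqref{gbsde}. We reprove it as Theorem \ref{main}. Its application
to the obstacle problem, also given in \cite{K}, is not revisited.

The difficulty is that $g$ is not monotone and $R$ is not bounded, so
the usual comparison argument is unavailable even for Lipschitz $g$.
In \cite{K} the GBSDE is solved first. This uses the existence
theorem of Pardoux and Zhang \cite{PZ}, approximations of $f$ and
$g$, the truncation $R\wedge n$, and a Gronwall lemma with a random
clock. The solution is then carried over to \eqref{pde} by
penalization, which requires tightness of the penalizing measures and
identification of their limit. A further approximation removes a
Lipschitz assumption on $f$. The linear theory is imported from
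\cite{Kfun}.

We replace these three approximation procedures by the single scheme
\begin{equation}\label{scheme}
\partial_tu_n+L_tu_n=-f_n(t,x,u_n,\sigma\nabla u_n)
-\Big(\min_{u_{n-1}\le q\le u_{n-1}\vee u_n}g(t,x,q)\Big)\mu,
\end{equation}
with $u_n(T)=\varphi$ and Lipschitz functions $f_n\uparrow f$. The
coefficient of $\mu$ is a bounded \emph{nonincreasing} function of
the unknown $u_n$, so each step is solved by the classical theorem on
monotone operators. In every comparison that we need, the integral
with respect to $R$ has the right sign and can be discarded. Hence
$u_n(t,X_t)$ increases and stays below every solution of
\eqref{gbsde}. In the limit the interval in \eqref{scheme} shrinks to
a point and $g(u)$ is recovered. No existence theorem for GBSDEs and
no capacity theory is used. We also prove the linear representation
with measure data and construct $R$, so the results that we quote
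involve no measure data at all.

Several ingredients are borrowed. The functions $f_n$ are those of
Lepeltier and San Mart\'\i n \cite{LS}, as in \cite{K}. Iteration
from a subsolution is classical when $g(y)+cy$ is increasing for some
$c$ (see Sattinger \cite{Sa}). The minimum over an interval, as a
monotone two-variable substitute for a function, is familiar from
Godunov's numerical flux (see \cite{Os}). The representation for
$\mu=0$ is due to Rozkosz \cite{R03}. Proposition \ref{linear} is
known from \cite{Kfun,K}, and our direct proof follows the usual plan
of approximating a measure of finite energy by densities (compare
\cite[Section 5.1]{FOT}). What we believe to be new is the scheme
\eqref{scheme} and its use in Proposition \ref{order}.

We know of no other proof of the full theorem. Among related results,
Essaky and Hassani \cite{EH} obtain extremal solutions of GBSDEs with
continuous coefficients, which concerns the stochastic equation
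alone. The later paper \cite{K15} allows much more general operators
and measures but assumes a monotone nonlinearity, and \cite{K21}
treats elliptic equations without monotonicity by Perron's method.
\medskip

We close the introduction with notation. The weight
$\varrho(x)=(1+|x|^2)^{-\alpha}$ is assumed integrable, and
$dm_\varrho=\varrho^2\,dt\,dx$. We write
$H=\mathbb{L}_2(\R^d,\varrho^2dx)$ and
$\cH=\mathbb{L}_2(Q_T,m_\varrho)$, and $\|\cdot\|$ is the norm of
$\cH$. The space $\cV=\mathbb{L}_2(0,T;H^1_\varrho)$ is normed by
$\|v\|_\cV^2=\|v\|^2+\|\nabla v\|^2$. Its dual is
$\cV'=\mathbb{L}_2(0,T;H^{-1}_\varrho)$, with the pairing
$\langle\cdot,\cdot\rangle$ extending the inner product of $\cH$, and
$\cW=\{v\in\cV:\partial_tv\in\cV'\}$. The set $\cD=C_0^\infty(Q_T)$,
whose elements need not vanish at $t=0,T$, is dense in $\cV$, $\cH$
and $\cV'$. All functions are taken to be Borel. Constants $C$ do not
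depend on the indices of approximating sequences.

\section{Comparison for generalized BSDEs}

In this section $B$ is a Wiener process on $[s,T]$ with respect to an
arbitrary filtration, and $R$ is a continuous adapted increasing
process. Call $(Y,Z)$ \emph{admissible} if $Y$ is continuous and
adapted, $Z$ is progressive and
$E\sup_t|Y_t|^2+E\int_s^T|Z_t|^2dt<\infty$. Fix a terminal value
$\xi$. An admissible pair \emph{has coefficients} $(F,G)$ if $F,G$
are progressive and
\[
Y_t=\xi+\int_t^TF_\theta\,d\theta+\int_t^TG_\theta\,dR_\theta
-\int_t^TZ_\theta\,dB_\theta,\qquad t\in[s,T],
\]
the first two integrals being absolutely convergent.

\begin{lemma}\label{comp}
Let $(Y,Z)$ and $(Y',Z')$ have coefficients $(F,G)$ and $(F',G')$.
Suppose that on the set $\{Y>Y'\}$ we have $G\le G'$ and, for some
constant $\ell$,
\[
F-F'\le\ell(|Y-Y'|+|Z-Z'|)\qquad dt\otimes P\text{-a.e.}
\]
Then $Y\le Y'$ on $[s,T]$ a.s.
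\end{lemma}

\begin{proof}
Apply It\^o's formula to $D^2$, where $D=(Y-Y')^+$. The stochastic
integral is a martingale by admissibility, and
$\int_t^TD(G-G')\,dR\le0$. Thus
\[
ED_t^2+E\int_t^T\mathbf{1}_{\{D>0\}}|Z-Z'|^2d\theta
\le2\ell E\int_t^TD(D+|Z-Z'|)\,d\theta .
\]
It follows that $ED_t^2\le(2\ell+\ell^2)\int_t^TED_\theta^2\,d\theta$,
and $D=0$ by Gronwall's lemma.
\end{proof}

Let $g(t,y)$ be progressive, continuous in $y$ and bounded by $M$.
Its running minimum started at $r$ is
\begin{equation}\label{runmin}
\hat g(t,r,y)=\min_{r\le q\le r\vee y}g(t,q)
=\min_{0\le c\le1}g\big(t,r+c(y-r)^+\big).
\end{equation}
This function is progressive, bounded by $M$, continuous in $(r,y)$
and nonincreasing in $y$. It equals $g(t,r)$ when $y\le r$.

\begin{proposition}\label{order}
Let $f_n(t,y,z)$ and $f(t,y,z)$ be progressive. Assume that each
$f_n$ is uniformly Lipschitz in $(y,z)$ and that
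$f_0\le f_1\le\dots\le f$ outside a $dt\otimes P$-null set. Suppose
that $(Y^n,Z^n)$ has coefficients $(f_n(\cdot,Y^n,Z^n),G^n)$, where
\[
G^0=-M,\qquad G^n=\hat g(\cdot,Y^{n-1},Y^n),\quad n\ge1.
\]
Then $Y^n\le Y^{n+1}$ for all $n$. Moreover, $Y^n\le Y'$ whenever
$(Y',Z')$ has coefficients $(f(\cdot,Y',Z'),g(\cdot,Y'))$.
\end{proposition}

\begin{proof}
Both claims follow by induction from Lemma \ref{comp}. Its condition
on $F-F'$ holds with the Lipschitz constant of $f_n$, because
$f_n\le f_{n+1}\le f$. Its condition on $G,G'$ is clear for $n=0$.
Let $n\ge1$.

If $Y^{n-1}\le Y^n$, then $G^n$ is the minimum of $g$ over
$[Y^{n-1},Y^n]$, so $G^n\le g(\cdot,Y^n)$. On $\{Y^n>Y^{n+1}\}$ we
have $g(\cdot,Y^n)=G^{n+1}$. Hence $Y^n\le Y^{n+1}$.

If $Y^{n-1}\le Y'$, then on $\{Y^n>Y'\}$ the point $Y'$ lies in
$[Y^{n-1},Y^n]$, so $G^n\le g(\cdot,Y')$ there. Hence $Y^n\le Y'$.
\end{proof}

\section{Linear parabolic equations with measure data}

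Define $L:\cV\to\cV'$ by
\[
\langle Lv,\eta\rangle=\int_{Q_T}\big(-\tfrac12a\nabla v\cdot
\nabla(\eta\varrho^2)+(b\cdot\nabla v)\eta\varrho^2\big)\,dt\,dx .
\]
Since $|\nabla\varrho|\le C\varrho$, there is $\kappa_0$ such that
\begin{equation}\label{garding}
-\langle Lv,v\rangle\ge\tfrac\lambda4\|\nabla v\|^2-\kappa_0\|v\|^2 .
\end{equation}
We rely on three groups of known facts.

\medskip\noindent{\bf (F1)} \emph{Evolution equations}
(\cite[Chapters 2, 3]{Li}, \cite[Chapters 23, 32]{Z}). One has
$\cW\subset C([0,T];H)$ and
$2\langle\partial_tv,v\rangle=\|v(T)\|_H^2-\|v(0)\|_H^2$. For
$\psi\in H$ and $\Phi\in\cV'$ the problem $\partial_tv+Lv=-\Phi$,
$v(T)=\psi$, has a unique solution $v=U(\psi,\Phi)\in\cW$, and $U$ is
a bounded linear map. If $\mathcal{A}:\cV\to\cV'$ is bounded on
bounded sets, hemicontinuous and strongly monotone, then
$\partial_tw=\mathcal{A}w$, $w(T)=\psi$, has a solution in $\cW$.
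(One reduces this to $\psi=0$ by subtracting $U(\psi,0)$.)

\medskip\noindent{\bf (F2)} \emph{The diffusion}
(\cite{Ar,St,Le,R02}). The fundamental solution $p(s,x,t,y)$ of $L_t$
is positive and continuous in $(t,y)\in(s,T]\times\R^d$, and
\[
p(s,x,t,y)\le C(t-s)^{-d/2}\exp\big(-|x-y|^2/(C(t-s))\big).
\]
It is the transition density of a Markov family $(X,P_{s,x})$ on
$C([0,T];\R^d)$, whose completed natural filtration is denoted by
$(\mathcal{G}^s_t)$. Under $P_{s,x}$ the process $X-x$ is, in a unique
way, the sum of a continuous martingale $N$ with $N_s=0$ and a process
of zero quadratic variation. Moreover
$B_{s,t}=\int_s^t\sigma^{-1}(\theta,X_\theta)\,dN_\theta$ is a Wiener
process.

\medskip
In integrals along the path we write $F$ for $F(\theta,X_\theta)$,
and we often omit the index $s$.

\medskip\noindent{\bf (F3)} \emph{Smooth data.} If
$\psi\in C_0^\infty(\R^d)$ and $F\in\cD$, then $v=U(\psi,F)$ has a
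version, continuous on $[0,T)\times\R^d$, such that under every
$P_{s,x}$ the pair $(v,\sigma\nabla v)(t,X_t)$ is admissible and
\begin{equation}\label{smooth}
v(t,X_t)=\psi(X_T)+\int_t^TF\,d\theta-\int_t^T\sigma\nabla v\,dB,
\qquad t\in[s,T].
\end{equation}

For $b=0$ this is a special case of \cite{R03} (see also
\cite[Proposition 2.3]{K09}), where one may add to $F$ a term
$\beta\cdot\sigma\nabla v$ with $\beta$ bounded. To include the
drift, take $\beta=\sigma^{-1}b$ and let $P^0_{s,x},B^0$ refer to
$b=0$. Then \eqref{smooth} holds with $B^0-\int\beta\,d\theta$ in
place of $B$. By Girsanov's theorem this is a Wiener process under a
measure $Q$ equivalent to $P^0_{s,x}$. As $v$ and $F$ are bounded,
the stochastic integral is a bounded $Q$-martingale. Taking $F=0$ and
arbitrary terminal times shows that $X$ is Markov under $Q$ with
transition density $p$. Thus $Q=P_{s,x}$, and
$B^0-\int\beta\,d\theta=B$ by the uniqueness in (F2).

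\medskip
From now on we put $\nu=\varrho^2\mu$ and assume that $\mu\in\cV'$,
that is,
\begin{equation}\label{mu}
\Big|\int_{Q_T}\eta\,d\nu\Big|\le c_\mu\|\eta\|_\cV,\qquad\eta\in\cD .
\end{equation}
Let $j_k\ge0$ be an even mollifier on $\R^{d+1}$ supported in the
ball of radius $1/k$. Let $\chi_k(x)=\chi(x/k)$, where
$\chi\in C_0^\infty(\R^d)$, $0\le\chi\le1$ and $\chi=1$ near $0$.
Extending $v\in\cH$ by zero, set $J_kv=\chi_k\,(j_k*v)\in\cD$. Since
$\varrho(x+y)\le C\varrho(x)$ for $|y|\le1$, the operators $J_k$ are
uniformly bounded on $\cH$ and $\cV$, and their adjoints $J_k^*$ are
uniformly bounded on $\cH$ and $\cV'$. Checking on $\cD$, we see that
$J_k\to I$ strongly on $\cV$ and $J_k^*\to I$ strongly on $\cH$ and
$\cV'$.

\begin{lemma}\label{trace}
The measure $\nu$ is finite and charges no set $\{t\}\times\R^d$. The
inclusion $\cD\subset\mathbb{L}_1(\nu)$ extends to an order
preserving linear map $\tau:\cV\to\mathbb{L}_1(\nu)$ of norm at most
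$c_\mu$. If $v\in\cV$ is continuous on $(0,T)\times\R^d$, then
$\tau v=v$ $\nu$-a.e.
\end{lemma}

\begin{proof}
Applying \eqref{mu} to $(\eta^2+\varepsilon^2)^{1/2}-\varepsilon$ and
letting $\varepsilon\to0$ gives
$\int|\eta|\,d\nu\le c_\mu\|\eta\|_\cV$, so $\tau$ exists. Taking
$\eta=\zeta(t)\chi_k(x)$ and letting $k\to\infty$ gives
$\int|\zeta|\,d\nu\le C\|\zeta\|_{\mathbb{L}_2(0,T)}$ for smooth
$\zeta$, which implies the first assertion. The rest follows from
$J_kv\to\tau v$ in $\mathbb{L}_1(\nu)$.
\end{proof}

For bounded $G$ define $G\mu\in\cV'$ by
$\langle G\mu,v\rangle=\int G\,\tau v\,d\nu$. If $F\in\cH$, then by
Fubini's theorem $J_k^*(F+G\mu)$ is the following element of $\cD$:
\begin{equation}\label{adj}
J_k^*(F+G\mu)=\varrho^{-2}\,j_k*\big(\chi_k(Fm_\varrho+G\nu)\big).
\end{equation}

The next definitions are those of \cite{K}. A function $u$ is
\emph{quasi-continuous} if $t\mapsto u(t,X_t)$ is continuous on
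$[s,T]$ $P_{s,x}$-a.s.\ for a.e.\ $(s,x)$. An \emph{increasing
continuous additive functional} is a family of
$\mathcal{G}^s_t$-measurable variables $R_{s,t}$ such that,
$P_{s,x}$-a.s.\ for a.e.\ $(s,x)$, the path $R_{s,\cdot}$ is
continuous and increasing and $R_{s,t}=R_{s,r}+R_{r,t}$ for
$s\le r\le t$. It \emph{corresponds} to $\mu$ if, for a.e.\ $(s,x)$
and all $\eta\ge0$,
\begin{equation}\label{revuz}
E_{s,x}\int_s^T\eta\,dR
=\int_{(s,T]\times\R^d}\eta(t,y)\,p(s,x,t,y)\,d\mu(t,y).
\end{equation}

Write $\EE=\int_{Q_T}E_{s,x}\,m_\varrho(ds\,dx)$. The Gaussian bound
and the inequality $\varrho(x)\le C(1+|x-y|^2)^\alpha\varrho(y)$ give
$\int p(s,x,t,y)\varrho^2(x)\,dx\le C\varrho^2(y)$. Hence for
$\psi,\eta\ge0$,
\begin{equation}\label{occ}
\EE\,\psi(X_T)\le C\int\psi\varrho^2dx,\qquad
\EE\int_s^T\eta\,d\theta\le C\int\eta\,dm_\varrho ,
\end{equation}
and any $R$ corresponding to $\mu$ satisfies
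\begin{equation}\label{occR}
\EE\int_s^T\eta\,dR\le C\int\eta\,d\nu .
\end{equation}

\begin{proposition}\label{linear}
{\rm(i)} There is an increasing continuous additive functional $R$
corresponding to $\mu$. It is unique up to
$P_{s,x}$-indistinguishability for a.e.\ $(s,x)$.

{\rm(ii)} Let $\varphi\in H$, $F\in\cH$, and let $G$ be bounded. Then
$u=U(\varphi,F+G\mu)$ has a quasi-continuous version. Any such
version equals $\tau u$ $\mu$-a.e., and for a.e.\ $(s,x)$ the pair
$(u,\sigma\nabla u)(t,X_t)$ is admissible under $P_{s,x}$ and
satisfies
\[
u(t,X_t)=\varphi(X_T)+\int_t^TF\,d\theta+\int_t^TG\,dR
-\int_t^T\sigma\nabla u\,dB,\qquad t\in[s,T].
\]
\end{proposition}

\begin{proof}
\emph{Step 1: approximation.} For $v=U(\psi,\Psi)$ with data as in
(F3), It\^o's formula gives
\[
v(t,X_t)^2\le\psi(X_T)^2+2\int_s^T|v\Psi|\,d\theta
-2\int_t^Tv\,\sigma\nabla v\,dB .
\]
By the Burkholder--Davis--Gundy inequality, the expected supremum of
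the last term is at most
$\frac12E_{s,x}\sup_tv(t,X_t)^2+CE_{s,x}\int_s^T|\nabla v|^2d\theta$.
So \eqref{occ} yields
\begin{equation}\label{max}
\EE\sup_tv(t,X_t)^2\le C\Big(\|\psi\|_H^2
+\int|v\Psi|\,dm_\varrho+\|v\|_\cV^2\Big).
\end{equation}

Choose $\varphi_k\in C_0^\infty(\R^d)$ converging to $\varphi$ in
$H$, and put
\[
\Phi_k=J_k^*(F+G\mu),\qquad v_k=U(\varphi_k,\Phi_k),\qquad
A^k_{s,t}=\int_s^t\Phi_k\,d\theta .
\]
Then $v_k\to u$ in $\cV$ by (F1). By \eqref{adj},
$|\Phi_k|\le J_k^*(|F|+|G|\mu)$, and the right side is bounded in
$\cV'$. Therefore
\[
\int|v\Phi_k|\,dm_\varrho\le C\|\,|v|\,\|_\cV=C\|v\|_\cV,
\qquad v\in\cV .
\]
Now \eqref{max} with $v=v_k-v_l$ shows that the processes
$v_k(t,X_t)$ are Cauchy in the norm $(\EE\sup_t|\cdot|^2)^{1/2}$. By
Doob's inequality and \eqref{occ},
$\int_s^t\sigma\nabla v_k\,dB\to\int_s^t\sigma\nabla u\,dB$ in this
norm. By \eqref{smooth}, the $A^k$ are Cauchy too.

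Pass to a subsequence for which the norms of consecutive differences
are summable, both for these processes and for $v_k$ in $\cV$. For
a.e.\ $(s,x)$ the three processes then converge uniformly in $t$,
a.s.\ and in $\mathbb{L}_2(P_{s,x})$. Also $v_k\to u$ a.e., and
$v_k\to\tau u$ $\mu$-a.e.\ by Lemma \ref{trace}. Let
$\tilde u=\lim v_k$ and $A_{s,t}=\lim A^k_{s,t}$, with the value $0$
where there is no finite limit. Then $A$ is continuous and additive,
and $\tilde u$ is a quasi-continuous version of $u$ equal to $\tau u$
$\mu$-a.e. Since $\EE|\varphi_k-\varphi|^2(X_T)\to0$, for a.e.\
$(s,x)$ the pair $(\tilde u,\sigma\nabla u)(t,X_t)$ is admissible and
\begin{equation}\label{withA}
\tilde u(t,X_t)=\varphi(X_T)+A_{s,T}-A_{s,t}
-\int_t^T\sigma\nabla u\,dB .
\end{equation}

\emph{Step 2: proof of {\rm(i)}.} In the case $\varphi=0$, $F=0$,
$G=1$ write $\mu_k,R^k,R$ for $\Phi_k,A^k,A$. Since $\mu_k\ge0$, $R$
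is increasing. For a.e.\ $(s,x)$, uniform convergence of the
increasing paths gives
\begin{equation}\label{weak}
\int_s^t\eta\,dR^k\to\int_s^t\eta\,dR,\qquad
t\in[s,T],\quad\eta\in C_0(Q_T),
\end{equation}
a.s.\ and in $\mathbb{L}_1(P_{s,x})$. If $\eta$ has compact support
in $(s,T)\times\R^d$, then so does the continuous function
$h=\eta\,p(s,x,\cdot,\cdot)\varrho^{-2}$, and
\[
E_{s,x}\int_s^T\eta\,dR^k=\int h\mu_k\,dm_\varrho
=\int J_kh\,d\nu\to\int h\,d\nu .
\]
Thus the two measures in \eqref{revuz} agree on $(s,T)\times\R^d$.
Neither charges a time slice, so \eqref{revuz} holds.

If $R'$ also corresponds to $\mu$ and $D=R-R'$, then
$E_{t,y}D_{t,T}=0$ for a.e.\ $(t,y)$, integrability being ensured by
\eqref{occR}. As $X_t$ has a density, additivity and the Markov
property give, for a.e.\ $(s,x)$,
$E_{s,x}(D_{s,T}\,|\,\mathcal{G}^s_t)=D_{s,t}$ for a.e.\ $t$. By
continuity and dominated convergence this holds for all $t$. A
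continuous martingale of finite variation is constant, so
$D_{s,\cdot}=0$.

\emph{Step 3: proof of {\rm(ii)}.} Take the subsequence in Step 1
inside the one that defines $R$. Let $\eta\in C_0(Q_T)$ have modulus
of continuity $\omega$. By \eqref{adj},
\[
\int|\Phi_k-F-\eta\mu_k|\,dm_\varrho\le C\|J_k^*F-F\|
+\int|G-\eta|\,d\nu+\nu(Q_T)\,\omega(1/k).
\]
Hence \eqref{weak}, \eqref{occ} and Fatou's lemma give
\[
\EE\sup_t\Big|A_{s,t}-\int_s^tF\,d\theta-\int_s^t\eta\,dR\Big|
\le C\int|G-\eta|\,d\nu .
\]
By \eqref{occR} the same bound holds with $G$ in place of $\eta$ on
the left. Since $C_0(Q_T)$ is dense in $\mathbb{L}_1(\nu)$, we get
$A_{s,t}=\int_s^tF\,d\theta+\int_s^tG\,dR$, and \eqref{withA} is the
required equation for $\tilde u$.

Finally, let $u'$ be another quasi-continuous version. For a.e.\
$(s,x)$ the continuous processes $u'(t,X_t)$ and $\tilde u(t,X_t)$
agree $dt\otimes P_{s,x}$-a.e., so they are indistinguishable. Then
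\eqref{revuz} with $\eta=\mathbf{1}_{\{u'\ne\tilde u\}}$ and the
positivity of $p$ show that $u'=\tilde u$ $\mu$-a.e.
\end{proof}

\section{Semilinear parabolic equations with measure data}

The hypotheses on the data are the same as in \cite{K}:
\begin{enumerate}
\item[(H1)] $\varphi\in H$;
\item[(H2)] $|f(t,x,y,z)|\le|\gamma(t,x)|+M(|y|+|z|)$ with
$\gamma\in\cH$ and a constant $M$;
\item[(H3)] for a.e.\ $(t,x)$, $f$ is continuous in $(y,z)$;
\item[(H4)] $|g|\le M$, and for every $(t,x)$, $g$ is continuous in
$y$.
\end{enumerate}
A \emph{strong solution} of \eqref{pde} is a function $u\in\cW$ with
$u(T)=\varphi$ and
\begin{equation}\label{strong}
\langle\partial_tu+Lu,\eta\rangle=-\langle f_u,\eta\rangle
-\int_{Q_T}\eta\,g(u)\varrho^2\,d\mu,\qquad\eta\in\cD .
\end{equation}
Equivalently, $u=U(\varphi,f_u+g(u)\mu)$. In $g(u)$ one may use
either $\tau u$ or, as in \cite{K}, a quasi-continuous version of
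$u$. Under either reading $g(u)$ is bounded, so Proposition
\ref{linear} shows that the two definitions coincide. Below we always
choose quasi-continuous versions. A \emph{solution} of \eqref{gbsde}
is an admissible pair satisfying it, with $R$ from Proposition
\ref{linear}. It is \emph{minimal} if $Y\le Y'$ on $[s,T]$ a.s.\ for
every solution $(Y',Z')$.

\begin{remark}
The factor $\varrho^2$ in \eqref{strong} makes it the distributional
form of \eqref{pde}. In \cite{K} the pairing of $\mu$ with test
functions is printed without this factor. The hypothesis on $\mu$ so
read implies \eqref{mu}, because multiplication by $\varrho^2$ is
bounded on $\cV$. The weak formulation so read is \eqref{strong} for
the measure $\varrho^{-2}\mu$, which then satisfies \eqref{mu} as
well.
\end{remark}

\begin{theorem}\label{main}
Assume {\rm(H1)--(H4)} and \eqref{mu}. Then \eqref{pde} has a strong
solution $u$ with the following properties.
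\begin{enumerate}
\item[\rm(i)] For a.e.\ $(s,x)$ the pair
$(u(t,X_t),\sigma\nabla u(t,X_t))$, $t\in[s,T]$, is the minimal
solution of \eqref{gbsde}.
\item[\rm(ii)] If $v$ is any strong solution, then $u\le v$ a.e. The
inequality also holds quasi-everywhere, that is,
$u(t,X_t)\le v(t,X_t)$ on $[s,T]$ $P_{s,x}$-a.s.\ for a.e.\ $(s,x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: the iteration.} For $n\ge0$ set
\[
f_n(t,x,y,z)=\inf_{(y',z')\in\mathbb{Q}^{1+d}}
\big\{f(t,x,y',z')+(M+n)(|y-y'|+|z-z'|)\big\}.
\]
These functions increase with $n$, satisfy (H2) and are
$(M+n)$-Lipschitz in $(y,z)$. By (H2), only points within $O(1/n)$ of
$(y,z)$ matter in the infimum. So for a.e.\ $(t,x)$ we have
$f_n\uparrow f$, locally uniformly in $(y,z)$.

Define $\hat g(t,x,r,y)$ as in \eqref{runmin}. We construct
$u_n\in\cW$ recursively so that
\begin{equation}\label{un}
u_n=U(\varphi,F_n+G_n\mu),\quad
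F_n=f_n(\cdot,u_n,\sigma\nabla u_n),\quad G_n=g_n(\cdot,u_n),
\end{equation}
where $g_0=-M$ and $g_n(t,x,y)=\hat g(t,x,u_{n-1}(t,x),y)$ for
$n\ge1$. In terms of $w=e^{\kappa t}u_n$ the problem is
$\partial_tw=\mathcal{A}w$, $w(T)=e^{\kappa T}\varphi$, with
\[
\mathcal{A}w=\kappa w-Lw
-e^{\kappa t}f_n(\cdot,e^{-\kappa t}w,e^{-\kappa t}\sigma\nabla w)
-e^{\kappa t}g_n(\cdot,e^{-\kappa t}\tau w)\mu .
\]
The operator $\mathcal{A}:\cV\to\cV'$ is bounded on bounded sets, and
it is hemicontinuous by dominated convergence. Its last term is
monotone because $g_n$ is nonincreasing in $y$. For $\kappa$ large,
depending on $n$, the sum of the other terms is strongly monotone by
\eqref{garding}. So $u_n$ exists by (F1).

\emph{Step 2: order.} By Proposition \ref{linear}, for $(s,x)$
outside one null set the pairs $(u_n,\sigma\nabla u_n)(t,X_t)$,
$n\ge0$, satisfy the hypotheses of Proposition \ref{order} under
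$P_{s,x}$. Therefore, a.s.\ on $[s,T]$,
\begin{equation}\label{below}
u_n(t,X_t)\le u_{n+1}(t,X_t),\qquad u_n(t,X_t)\le Y'_t
\end{equation}
for every solution $(Y',Z')$ of \eqref{gbsde}. Taking $t=s$ gives
$u_n\le u_{n+1}$ a.e., and hence $\tau u_n\le\tau u_{n+1}$.

\emph{Step 3: convergence.} If $v=U(\psi,\Phi)$ and
$w=e^{\kappa t}v$, then pairing the equation for $w$ with $w$ and
using \eqref{garding} gives
\begin{equation}\label{energy}
\tfrac\lambda4\|\nabla w\|^2+(\kappa-\kappa_0)\|w\|^2
\le\tfrac12e^{2\kappa T}\|\psi\|_H^2+\langle\Phi,e^{\kappa t}w\rangle .
\end{equation}
For $v=u_n$ the last term is at most
\[
M\big(\|w\|+\sqrt\Lambda\,\|\nabla w\|\big)\|w\|
+e^{\kappa T}(\|\gamma\|+Mc_\mu)\|w\|_\cV .
\]
Choosing $\kappa$ large, now independently of $n$, we see that
$(u_n)$ is bounded in $\cV$. Hence $(F_n)$ is bounded in $\cH$ and
$(\tau u_n)$ in $\mathbb{L}_1(\nu)$. By monotone convergence, $(u_n)$
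converges in $\cH$ and $(\tau u_n)$ in $\mathbb{L}_1(\nu)$. Applying
\eqref{energy} to $u_n-u_l$, with $\psi=0$, we obtain
\[
\|u_n-u_l\|_\cV^2\le C\|u_n-u_l\|
+C\int|\tau u_n-\tau u_l|\,d\nu\to0 .
\]
Thus $u_n\to u$ in $\cV$ for some $u$, with $u_n\uparrow u$ a.e.\ and
$\tau u_n\uparrow\tau u$ $\mu$-a.e.

Along a subsequence $\nabla u_n\to\nabla u$ a.e., so $F_n\to f_u$
a.e.\ and therefore weakly in $\cH$. Moreover,
\[
G_n=\hat g(\cdot,\tau u_{n-1},\tau u_n)\to
\hat g(\cdot,\tau u,\tau u)=g(\cdot,\tau u)\qquad\mu\text{-a.e.}
\]
Since $|G_n|\le M$, it follows that $G_n\mu\to g(u)\mu$ weakly in
$\cV'$. The bounded linear map $U$ is weakly continuous, so
\eqref{un} gives $u=U(\varphi,f_u+g(u)\mu)$. Thus $u$ is a strong
solution.

\emph{Step 4: minimality.} By Proposition \ref{linear},
$(u,\sigma\nabla u)(t,X_t)$ solves \eqref{gbsde} for a.e.\ $(s,x)$.
Since $X_t$ has a density and $u_n\to u$ a.e., \eqref{below} gives
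$u(t,X_t)\le Y'_t$ $dt\otimes P_{s,x}$-a.e. Both sides are continuous
in $t$, which proves (i). If $v$ is a strong solution, Proposition
\ref{linear} allows us to take $Y'_t=v(t,X_t)$. This proves (ii), the
inequality a.e.\ being the case $t=s$.
\end{proof}

\begin{remark}
As observed in \cite{K}, the maximal solutions are obtained by
applying the theorem to $-\varphi$, $-f(t,x,-y,-z)$ and $-g(t,x,-y)$
and changing the sign of the result.
\end{remark}

\end{document}
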